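\documentclass{iopart}
\usepackage{amssymb}
\eqnobysec

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\rmd{{\rm d}}
\def\En{{\cal E}}
\def\Fn{{\cal F}}

\begin{document}

\title[Recovering the structure of a body from its orbit]
{Accelerated orbits in black hole fields: recovering the structure of the body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A test body near a magnetized black hole is deflected from geodesic motion by its charge, spin and magnetic moment, and by the radiation it scatters. Bini, de Felice and Geralico found that on circular equatorial orbits of the Schwarzschild spacetime these effects can imitate or cancel one another. We determine the full extent of this ambiguity at first order in the structure, for all four effects acting together and for an arbitrary precessing spin. In the Schwarzschild spacetime an arc of the orbit, however short, fixes the whole structure if and only if the orbit is neither radial nor circular equatorial. In the Kerr spacetime, for every nonzero rotation parameter, the structure is fixed by any arc of almost every orbit.
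\end{abstract}

\pacno{04.20.Cv}

\section{Introduction}

A measured departure from geodesic motion gives information on the structure of a body only if different structures produce different departures. Bini, de Felice and Geralico \cite{BFG} examined this point for a Schwarzschild black hole surrounded by a uniform magnetic field and by radiation. They showed that on a circular equatorial orbit a charge, an aligned spin and an aligned magnetic dipole can shift the orbital speed by the same amount. A spinning magnetized body can even follow a geodesic. They concluded that measurements of different kinds must be combined to identify the body.

Later work has added examples on both sides. Degeneracies between magnetic couplings and parameters of the hole have been found from the innermost stable circular orbit \cite{mimic}. The condition for a purely spinning body to move on a geodesic has been discussed in \cite{SS,CNZ,geo}. Waveform studies find that the spin of the smaller body in an inspiral is not measurable on circular equatorial orbits \cite{Pio}, with better prospects on eccentric or inclined ones \cite{generic,spherical}. The motion of a charged spinning body around a magnetized Schwarzschild black hole, also off the equatorial plane, has recently been analyzed with the magnetic moment set to zero \cite{SKZL}. To our knowledge none of these works decides on which orbits two different structures can produce the same motion.

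Here we answer this question at first order in the structure, which is the order at which the ambiguities of \cite{BFG} arise. The two bodies being compared may differ in charge, spin vector, gyromagnetic ratio and coupling to radiation. In the Schwarzschild spacetime we obtain a complete classification: an ambiguity exists on radial orbits and on circular equatorial orbits, and on no others. In the Kerr spacetime we prove that there is none outside an explicit set of orbits of measure zero. Except on these orbits, therefore, a single kind of measurement, that of the world line, is sufficient.

The difficulty is that the force has three components, whereas two unknown spin vectors enter it, and their precession equations are not in general solvable in closed form. We deal with this by continuing the orbit to complex values of its parameter and examining the force at $r=0$ and at $r=\infty$. The results are collected in Section 5.

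We use geometrical units and signature $+2$. A dot denotes differentiation with respect to proper time $\tau$, and a prime differentiation with respect to the azimuth $\phi$.

\section{The force on a structured body}

The background is the Kerr metric with mass $M>0$ and rotation parameter $|a|\le M$. It carries Wald's test field \cite{Wald}
\beq
F_{\alpha\beta}=\nabla_\alpha\xi_\beta\,,\qquad \xi=b\,(\partial_\phi+2a\,\partial_t)\,,\qquad b\neq0\,,
\eeq
and radiation streaming along the outgoing principal null vector $\ell$, normalized by $\ell^r=1$. A body with $4$-velocity $U$ feels the Poynting-Robertson force $Aw$, where $A$ is a constant and
\beq
\label{wdef}
w=-\Sigma^{-1}(\ell\cdot U)\,P(U)\ell\,,\qquad \Sigma=r^2+a^2\cos^2\theta\,.
\eeq
Here $P(U)$ projects orthogonally to $U$. For $a=0$ this is the radial flux of \cite{BJS}. The metric, the magnetic field and the geometry of the flux are regarded as known.

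Per unit rest mass, the body has charge $q$, spin vector $S$ and magnetic moment $kS$, with a constant gyromagnetic ratio $k$. We call $(q,A,S,kS)$ its \emph{structure}. These quantities are taken to be small of the same order $\epsilon$, while $k$ is unrestricted. Dixon's equations \cite{Dixon,CNZ}, with the radiation force added, are
\begin{eqnarray}
\fl\qquad
\nabla_Up^\alpha&=&qF^\alpha{}_\beta U^\beta-\frac12R^\alpha{}_{\beta\gamma\delta}U^\beta S^{\gamma\delta}
+\frac k2S^{\gamma\delta}\nabla^\alpha F_{\gamma\delta}+Aw^\alpha\,,\nonumber\\
\fl\qquad
\nabla_US^{\alpha\beta}&=&2p^{[\alpha}U^{\beta]}+2kS^{\gamma[\beta}F^{\alpha]}{}_\gamma\,.
\end{eqnarray}
To first order the Pirani and Tulczyjew conditions coincide, and the second equation gives
\beq
\label{prec}
\nabla_US=kS\times B\,,\qquad p=(1-kS\cdot B)\,U+kS\times E\,,
\eeq
where $E$ and $B$ are the fields in the rest frame. The last term is the hidden momentum. Inserting $p$ in the first equation and using Amp\`ere's law in the rest frame, as in \cite{Vaid}, we find the acceleration
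\beq
\label{acc}
a(U)=qE+HS+k(S\cdot\nabla)B-k^2(S\times B)\times E+Aw\,.
\eeq
Here $HS$ is the spin-curvature force, and $(S\cdot\nabla)B$ is the magnetic part of $\nabla_SF$ relative to $U$.

As $\epsilon\to0$ the world line tends to a geodesic, with specific energy $\En$ and angular momentum $L$. We call it the orbit. The first-order displacement from the orbit obeys the geodesic deviation equation with source (\ref{acc}). Two bodies can thus have the same displacement along an arc if and only if (\ref{acc}), evaluated on that arc, is the same for both. In that case we call them \emph{indistinguishable}.

Let a tilde denote the second body. From now on $q$ and $A$ stand for the differences between the two bodies, and we put
\beq
\sigma=S-\tilde S\,,\qquad \mu=kS-\tilde k\tilde S\,,\qquad \rho=k^2S-\tilde k^2\tilde S\,.
\eeq
These vectors satisfy
\beq
\label{sys}
\fl\qquad
\nabla_U\sigma=\mu\times B\,,\qquad \nabla_U\mu=\rho\times B\,,\qquad
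\rho=(k+\tilde k)\mu-k\tilde k\sigma\,.
\eeq
The bodies are indistinguishable when
\beq
\label{force}
f\equiv qE+H\sigma+(\mu\cdot\nabla)B-(\rho\times B)\times E+Aw=0\,.
\eeq
We must decide when (\ref{sys}) and (\ref{force}) imply $q=A=0$ and $\sigma=\mu=0$. We may assume $k\neq\tilde k$. Indeed, if $k=\tilde k$ we can replace $(S,\tilde S)$ by $(S-\tilde S,0)$ and then give $\tilde k$ any other value. Since everything is analytic, (\ref{force}) persists under analytic continuation from the arc.

\section{Orbits in the Schwarzschild spacetime}

Let $a=0$, $N^2=1-2M/r$ and $L>0$, and choose coordinates so that the orbit lies in the plane $\theta=\pi/2$. The magnetic field at infinity is then a constant vector of arbitrary direction. We denote its components along $e_{\hat r}$, $e_{\hat\phi}$ and $-e_{\hat\theta}$ by $b_r$, $b_\phi$ and $b_3$, so that $b_r'=b_\phi$ and $b_\phi'=-b_r$. The orbit is \emph{equatorial} if $b_r=b_\phi=0$ identically, and \emph{inclined} otherwise.

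Let $n$ be the static observer and $\nu^{\hat r}$ the radial velocity relative to it. Put $\gamma_r=(1-\nu^{\hat r}{}^2)^{-1/2}$, $\bar n=\gamma_r(n+\nu^{\hat r}e_{\hat r})$ and
\beq
s=L/r\,,\qquad c=\sqrt{1+s^2}\,,\qquad Y=rb_\phi\,.
\eeq
Then $U=c\bar n+se_{\hat\phi}$, and we use the triad
\beq
\label{triad}
e_1=\gamma_r(\nu^{\hat r}n+e_{\hat r})\,,\qquad e_2=s\bar n+ce_{\hat\phi}\,,\qquad e_3=-e_{\hat\theta}\,.
\eeq
This is the Frenet-Serret frame found in \cite{BFG} for radial acceleration, and also the frame used by Marck \cite{Marck}. Along a geodesic it rotates about $e_3$ at the rate $\omega=\En L/(r^2+L^2)$. Each pair $(X,Z)=(\sigma,\mu)$, $(\mu,\rho)$ therefore obeys
\begin{eqnarray}
\label{evol}
\dot X_1&=&\omega X_2+Z_2B_3-Z_3B_2\,,\nonumber\\
\dot X_2&=&-\omega X_1+Z_3B_1-Z_1B_3\,,\\
\dot X_3&=&Z_1B_2-Z_2B_1\,.\nonumber
\end{eqnarray}
As shown in the appendix, the fields are
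\beq
\label{EB}
\fl\qquad
E=\left(\frac{\En sb_3}{c},\,-\frac{\dot rb_3}{c},\,\dot Y\right),\qquad
B=\left(\frac{b_r-s\dot Y}{c},\,\frac{\En b_\phi}{c},\,\En b_3\right).
\eeq
With the abbreviations
\beq
h=\frac{3Msc}{r^3}\,,\qquad \chi=\frac{Mc}{r^2}\mu_1-\En\,\rho\cdot E\,,
\eeq
the components of $f$ are
\begin{eqnarray}
\fl\qquad
f_1&=&qE_1+h\sigma_3+\frac M{r^2}\left[2cb_3\mu_3+(2+3s^2)b_\phi\mu_2\right]-(\rho\cdot E)B_1+Aw_1\,,\label{f1}\\
\fl\qquad
f_2&=&c^{-1}(b_\phi\chi-qb_3\dot r)+Aw_2\,,\label{f2}\\
\fl\qquad
f_3&=&q\dot Y+h\sigma_1+b_3\chi\,,\label{f3}
\end{eqnarray}
where $w=(\En-\dot r)^2(e_1-se_2)/(cN^4r^2)$. For equatorial orbits and aligned spin these are the forces of \cite{BFG}, up to the sign conventions for charge and spin.

Suppose first that the orbit is not circular. Then $u=1/r$ is a nonconstant solution of
\beq
\label{orbit}
u'^2=2Mu^3-u^2+\frac{2M}{L^2}u+\frac{\En^2-1}{L^2}\,.
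\eeq
It is a Weierstrass function of $\phi$, possibly degenerate, up to an affine change.

The radiation term can be removed at once. By going around a root of odd multiplicity of the cubic, if necessary, we can continue the orbit to the point $r=2M$, $\dot r=-\En$. There $w$ has a pole, whereas (\ref{evol}) and all other terms of $f$ are regular. Hence $A=0$.

The same holds on equatorial orbits for the beams with nonzero impact parameter considered in \cite{BFG}. Their force has a pole at $r=2M$, $\ell^r\dot r=-\En$. Now $(\ell^r\dot r)^2$ is proportional to the product of the cubic (\ref{orbit}) and a different cubic with the same two leading coefficients. This product is not a perfect square, since two cubics with the same roots of odd multiplicity and the same sum of roots are proportional. So the required sign of $\ell^r\dot r$ can again be reached.

Next we continue the orbit to a pole of $u$ and place the origin of $\phi$ there. Eq.~(\ref{orbit}) gives
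\beq
\label{rpole}
r=M(1-\cos\phi)+O(\phi^6)\,,\qquad \frac{\rmd}{\rmd\tau}=\frac L{r^2}\frac{\rmd}{\rmd\phi}\,.
\eeq
Changing the sign of $c$ only reverses $e_1$ and $e_2$. Up to factors $1+O(\phi^4)$ we may therefore take
\beq
\label{lead}
\fl\qquad
c\simeq\frac Lr\,,\quad \omega\simeq\frac{\En}{L}\,,\quad h\simeq\frac{3ML^2}{r^5}\,,\quad
B_1\simeq-\dot Y\,,\quad B_2\simeq\frac{\En Y}{L}\,.
\eeq
Moreover $\dot r$ has a pole of order three, $E_1=O(1)$ and $E_2=O(\phi^{-1})$. Written in terms of $\phi$, the system (\ref{evol}) is regular at $\phi=0$, and $X_1'=O(\phi^4)$. It is thus enough to prove that $q$, $\sigma(0)$ and $\mu(0)$ vanish.

\medskip\noindent
{\bf \underline{Case 1}: Non-circular inclined orbits}

Let $\beta=b_\phi(0)$. The function $Y$ has a zero of order $j=2$ if $\beta\neq0$, and of order $j=3$ if $\beta=0$. We choose the pole so that
\beq
\label{choice}
\beta=0\qquad{\rm or}\qquad 29\beta^2+20b_3^2\neq0\,.
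\eeq
This is always possible. If the poles are real, so is $\beta$. If there is a non-real pole, its conjugate is also a pole and their difference is a non-real period of $u$, so that $b_\phi$ is unbounded on the set of poles.

From (\ref{f2}) we have $\chi=qb_3\dot r/b_\phi=O(\phi^{-4})$. Since $\rho\cdot E=O(\phi^{-3})$ and $c/r^2$ has a pole of order six, it follows that $\mu_1(0)=0$, and so $\mu_1=O(\phi^5)$. Eq.~(\ref{f3}) gives $\sigma_1=O(\phi^6)$. Put $\mu_*=\mu_3(0)$ and $\rho_*=\rho_3(0)$. We now have $\chi=-\En\rho_3\dot Y+O(\phi^{-1})$, and the leading order of (\ref{f2}) is
\beq
\label{relA}
qb_3=-\En\beta^2\rho_*\,.
\eeq
If $\beta=0$ this makes $\chi$ vanish identically, and then $\rho_*=0$.

Dividing (\ref{f1}) by $h$ we obtain
\beq
\label{f1h}
\sigma_3+Y\mu_2+\frac{2b_3}{3L}r^2\mu_3+\frac{rY'^2}{3M}\rho_3=O(\phi^{j+4})\,.
\eeq
Hence $\sigma_3(0)=0$, and (\ref{evol}) gives $\sigma_3=\mu_2(0)Y+O(\phi^{j+1})$. The last two terms on the left of (\ref{f1h}) are $O(\phi^4)$, so the order $\phi^j$ yields $\mu_2(0)=0$. Since $\sigma_1'=O(\phi^5)$, the first of Eqs.~(\ref{evol}) then yields $\sigma_2(0)=0$.

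Thus $\sigma(0)=0$ and $\mu(0)=\mu_*e_3$. Integrating (\ref{evol}) from these values we find, up to $O(\phi^{j+4})$,
\beq
\sigma_2=-\mu_*Y\,,\qquad \mu_2=-\rho_*Y\,,\qquad \sigma_3=-\frac12\rho_*Y^2\,,
\eeq
and consequently
\beq
\label{s1p}
\sigma_1'=-\frac{\En}{L^2}(2\mu_*+Lb_3\rho_*)\,r^2Y+O(\phi^{j+8})\,.
\eeq
As $r'^2=2Mr$ to leading order, the order $\phi^4$ of (\ref{f1h}) gives
\beq
\label{relB}
4b_3\mu_*=5L\beta^2\rho_*\,.
\eeq
If $\beta\neq0$, Eqs.~(\ref{f2}) and (\ref{f3}) give $\sigma_1=-q(\beta+b_3^2/\beta)\,r^3r'/(3ML)$ to leading order. Using $(r^3r')'=7Mr^3+O(\phi^8)$ and comparing with (\ref{s1p}), we get
\beq
\label{relC}
7Lq(\beta^2+b_3^2)=3\En\beta^2(2\mu_*+Lb_3\rho_*)\,.
\eeq
Multiplying by $b_3$ and using (\ref{relA}) and (\ref{relB}), we obtain $(29\beta^2+20b_3^2)\rho_*=0$. By (\ref{choice}), $\rho_*=0$ in every case. If $b_3\neq0$, Eqs.~(\ref{relA}) and (\ref{relB}) now give $q=\mu_*=0$, as required.

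There remain the polar orbits, $b_3=0$. For them $\sigma_1=-q\dot Y/h$, and (\ref{s1p}) becomes
\beq
q\,\frac{(r^3Y')'}{Mr^2Y}=\frac{6\En\mu_*}{L}+O(\phi^4)\,.
\eeq
Write $b_\phi\propto\cos(\phi+\delta)$, with $\delta$ complex. By (\ref{rpole}),
\beq
\frac{(r^3Y')'}{Mr^2Y}=2+5\,\frac{\cos(2\phi+\delta)}{\cos(\phi+\delta)}+O(\phi^4)\,.
\eeq
The ratio of cosines is $1-\phi\tan\delta+O(\phi^2)$ if $\sin\delta\cos\delta\neq0$. It is $1-3\phi^2/2+O(\phi^4)$ if $\sin\delta=0$, and $2\cos\phi$ if $\cos\delta=0$. It is never constant up to $O(\phi^4)$. Hence $q=0$, and then $\mu_*=0$.

\medskip\noindent
{\bf \underline{Case 2}: Non-circular equatorial orbits}

Now $Y=0$ and $b_3\neq0$, so (\ref{f2}) gives $q=0$. The components $\sigma_3$ and $\mu_3$ are constant, and (\ref{f1}) reads
\beq
3L\sigma_3+2b_3\mu_3r^2=0\,.
\eeq
Since $r$ varies, both vanish.

For the components in the orbital plane we use $h\sigma_1+b_3\chi=0$. As $h$ has a pole of order ten and $\chi=O(\phi^{-6})$, we get $\sigma_1(0)=0$. Then $h\sigma_1=O(\phi^{-5})$, which forces $\mu_1(0)=0$. By (\ref{evol}), the first components of $\sigma$, $\mu$ and $\rho$ are $O(\phi^5)$ and the second components are constant up to $O(\phi^{10})$. It follows that $\chi=O(\phi^{-1})$ and $\sigma_1=O(\phi^9)$, which requires $\sigma_2(0)=-Lb_3\mu_2(0)$.

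Put $\alpha_1=b_3\mu_2(0)/L$ and $\alpha_2=b_3^2\rho_2(0)$. Using $\omega-\En/L=-\En r^2/L^3+O(\phi^8)$ we find
\beq
\fl\qquad
\dot\sigma_1=\frac{\En\alpha_1}{L}r^2+O(\phi^8)\,,\qquad b_3\dot\mu_1=\En(\alpha_1+\alpha_2)+O(\phi^4)\,.
\eeq
Eq.~(\ref{f3}) then becomes
\beq
\fl\qquad
\frac{3M\alpha_1}{r^5}\int_0^\phi r^4\rmd\phi+\frac{M(\alpha_1+\alpha_2)}{r^3}\int_0^\phi r^2\rmd\phi+\alpha_2\frac{r'}{r}=O(\phi^3)\,.
\eeq
Multiplying by $\phi/2$ and expanding with (\ref{rpole}), we obtain
\beq
\fl\qquad
\frac{\alpha_1}3\left(1+\frac{19\phi^2}{132}\right)+\frac{\alpha_1+\alpha_2}5\left(1+\frac{11\phi^2}{84}\right)
+\alpha_2\left(1-\frac{\phi^2}{12}\right)=O(\phi^4)\,.
\eeq
The constant term gives $\alpha_2=-4\alpha_1/9$. The coefficient of $\phi^2$ is then $(19/396+11/756+1/27)\,\alpha_1$. Hence $\alpha_1=0$, and $\sigma(0)=\mu(0)=0$.

\medskip\noindent
{\bf \underline{Case 3}: Circular inclined orbits}

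Here $r$ is constant and there is no pole to exploit. Evaluating (\ref{f2}) at a zero of $b_\phi$ gives $A=0$, and then $\chi=0$ identically. Put $g=\sqrt{1-3M/r}$, so that $0<g<1$, $N=gc$, $\En=gc^2$ and $M/r=g^2s^2$. Define the constants
\beq
z=gcb_3\,,\qquad Q=\frac{qr^2}{3g^2s^2c}\,.
\eeq
In this case only, we absorb a factor $rc/s$ into $\mu$, $k$ and $\tilde k$, and its square into $\rho$. Then (\ref{evol}) becomes
\beq
\label{circ}
X'=-g\,e_3\times X+Z\times(b_r,\,gb_\phi,\,z)\,,
\eeq
where $X'$ is the derivative of the components. The conditions $\chi=0$, $f_3=0$ and $f_1=0$ read
\begin{eqnarray}
\label{circf}
&&g\mu_1=z\rho_1-b_r\rho_3\,,\qquad \sigma_1=Qb_r\,,\nonumber\\
&&3gc^2(\sigma_3+Qz)+2z\mu_3+g(2+3s^2)b_\phi\mu_2-b_r\mu_1=0\,.
\end{eqnarray}
Differentiating $\sigma_1=Qb_r$ gives
\beq
\label{s2}
g\sigma_2=Qb_\phi-z\mu_2+gb_\phi\mu_3\,,
\eeq
so that $\sigma$ is determined by $\mu$ and $Q$. The first of Eqs.~(\ref{circf}), the derivative of (\ref{s2}) and the derivative of the last of Eqs.~(\ref{circf}) give, respectively,
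\begin{eqnarray}
\label{closed}
\fl\qquad \mu_2'&=&-2g\mu_1\,,\nonumber\\
\fl\qquad gb_\phi\mu_3'&=&2gb_r\mu_3-3gz\mu_1+(1-g^2)Qb_r\,,\\
\fl\qquad b_r\mu_1'&=&3gc^2(gb_\phi\mu_1-b_r\mu_2)+2z\mu_3'-g(2+3s^2)(b_r\mu_2+2gb_\phi\mu_1)-b_\phi\mu_1\,.\nonumber
\end{eqnarray}
When solved for $\mu'$, this system has bounded coefficients for $|{\rm Im}\,\phi|\ge1$. By Gronwall's inequality the entire functions $\mu$ and $\sigma$, and with them $S$ and $\tilde S$, grow at most exponentially in $|{\rm Im}\,\phi|$.

The complex solutions $(Q,\sigma,\mu)$ of (\ref{circ}) and (\ref{circf}) form a finite-dimensional space, invariant under $\phi\to\phi+2\pi$. If it is not zero, it contains an eigenvector of this shift. For that solution the growth bound implies that $S$ is a finite sum $\sum_mS_m\,{\rm e}^{{\rm i}(m+\vartheta)\phi}$, with $m$ an integer and $\vartheta$ a constant.

Suppose $k\neq0$ and $S\neq0$. The vector $S$ obeys (\ref{circ}) with $Z=kS$. Hence its highest coefficient is parallel to $(1,{\rm i}g,0)$ and its lowest to $(1,-{\rm i}g,0)$. Neither vector is null, because $g<1$. Since $S\cdot S$ is constant, $m+\vartheta$ must vanish for both the highest and the lowest term. There is then a single coefficient, parallel to two independent vectors, which is impossible.

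Thus $kS=0$, and likewise $\tilde k\tilde S=0$, so that $\mu=0$. The second of Eqs.~(\ref{closed}) gives $Q=0$, and (\ref{circf}) and (\ref{s2}) give $\sigma=0$. The space of solutions is therefore zero.

\section{Orbits in the Kerr spacetime}

Let $a\neq0$, $x=\cos\theta$, $\Delta=r^2-2Mr+a^2$ and $J=\En(r^2+a^2)-aL$. In Mino time \cite{Mino}, $\rmd\tau=\Sigma\,\rmd\lambda$, a geodesic with Carter constant $K$ satisfies
\begin{eqnarray}
\label{kerrgeo}
(\rmd r/\rmd\lambda)^2&=&J^2-\Delta(r^2+K)\,,\nonumber\\
(\rmd x/\rmd\lambda)^2&=&(1-x^2)(K-a^2x^2)-[L-a\En(1-x^2)]^2\,.
\end{eqnarray}

\subsection{Generic orbits}

If both right-hand sides have four distinct roots, so that in particular $\En^2\neq1$, then $r$ and $x$ are elliptic functions with period lattices $\Lambda_r$ and $\Lambda_x$. We call such an orbit \emph{generic} if $\En\neq0$ and $\Lambda_r\cap\Lambda_x$ has rank less than two. For a bound orbit the condition on the lattices holds whenever the ratio of the radial and polar frequencies is irrational.

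For each $a$ the non-generic values of $(\En,L,K)$ have measure zero. Indeed, a common sublattice of rank two implies one of countably many modular equations between the $j$-invariants of the two curves. None of these holds identically, because on a spherical inclined orbit the radial invariant has a pole while the polar one is finite.

A generic orbit lies on the surface $(\mathbb C/\Lambda_r)\times(\mathbb C/\Lambda_x)$, as an integral curve of the constant vector field $D=\rmd/\rmd\lambda$. No algebraic curve on this surface is invariant under $D$. Such a curve would be a compact integral curve, whereas every integral curve is a copy of the noncompact group $\mathbb C/(\Lambda_r\cap\Lambda_x)$. Let $\Fn$ be the field of rational functions on the surface. It follows that no nonzero element of $\Fn$ vanishes along an arc of an integral curve, and that only constants are annihilated by $D$.

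Consider the vectors orthogonal to $U$ whose components in the coordinates $(t,r,x,\phi)$ belong to $\Fn$. They form a space $V$ of dimension three over $\Fn$. We write $V_k$ for this space equipped with the operator
\beq
D_kS=\Sigma\,(\nabla_US-kS\times B)\,,
\eeq
which preserves the scalar and vector products. It is a differential module in the sense of \cite{vdPS}. A submodule is a subspace invariant under the operator, and a module is simple if it has no nonzero proper submodule.

\subsection{Behaviour at infinity}

We use Carter's tetrad, given in the appendix, and boost it to the rest frame. Put $u=1/r$. Near a point with $u=0$ and $x\neq\pm1,\infty$, the function $u$ is a local coordinate, $Du\neq0$, and $\Sigma\nabla_U$ has holomorphic coefficients in the boosted triad. At $u=0$ the radial component of $U$ is $U_\infty=\pm\sqrt{\En^2-1}$, and
\begin{eqnarray}
\label{infty}
B&=&b\,(x,\,-\En\sin\theta,\,0)+O(u)\,,\qquad H=O(u^3)\,,\nonumber\\
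E&=&(0,\,0,\,-bU_\infty\sin\theta)+O(u)\,,\\
w&=&u^2(\En-U_\infty)^2\,(1,0,0)+O(u^3)\,.\nonumber
\end{eqnarray}

We also need the conserved energy. Let $\eta=\partial_t$, and let $G[W]$ be the magnetic part of a two-form $G$ relative to a vector $W$, which is linear in $W$. For a body with $q=A=0$, Dixon's integral \cite{Dixon} is, by (\ref{prec}),
\beq
\fl\qquad
p\cdot\eta+\frac12S^{\alpha\beta}\nabla_\alpha\eta_\beta=U\cdot\eta+S\cdot(v_0+kv_1)\,,
\eeq
with $v_0=(\nabla\eta)[U]$ and $v_1=P(U)F[\eta]$. Its conservation means that
\beq
\label{energy}
\frac{\rmd}{\rmd\tau}\left[S\cdot(v_0+kv_1)\right]=-a(U)\cdot\eta\,.
\eeq
The appendix gives $v_0\cdot v_0=O(u^6)$ and
\begin{eqnarray}
\label{vv}
v_1\cdot v_1&=&b^2[1+(\En^2-1)x^2]+O(u)\,,\nonumber\\
v_0\cdot v_1&=&-Mb\,[L+a\En(3x^2-1)]\,u^3+O(u^4)\,.
\end{eqnarray}
Neither leading coefficient vanishes identically.

\subsection{Irreducibility of the precession}

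We show that $V_k$ is simple for every $k\neq0$. Otherwise, passing to the orthogonal complement if necessary, there is a submodule spanned by a single vector $X$. We can take $X\cdot X\neq0$. Indeed, the complex conjugate $\bar X$ also spans a submodule, and if $X$ is null we replace it by $X\times\bar X$. The square of this vector is $-(X\cdot\bar X)^2$, which is nonzero on the real arc. The projector $\Pi=X\otimes X/(X\cdot X)$ then satisfies $D_k\Pi=0$.

Consider a point with $u=0$ and $x^2=\En^2/(\En^2-1)$. By (\ref{infty}), at this point $B\cdot B=0$ but $B\neq0$. Near it, $\Pi$ has no pole off the curve $u=0$. In fact the coefficients of $D_k$ are regular there, and $D$ would raise the order of a pole along any curve that is not invariant.

Hence $\Pi=u^{-m}(\Pi_0+O(u))$ for some $m\ge0$, with $\Pi_0$ holomorphic on $u=0$ and not identically zero. The precession term of $D_k$ has a double pole at $u=0$. The order $u^{-m-2}$ of $D_k\Pi=0$ therefore shows that $\Pi_0$ commutes with the vector product by $B$. Being symmetric and of rank one, $\Pi_0$ is a multiple of $B\otimes B$ wherever $B\cdot B\neq0$, so its trace is not zero. Since ${\rm tr}\,\Pi=1$, we conclude that $m=0$ and
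\beq
\Pi_0=\frac{B\otimes B}{B\cdot B}\,.
\eeq
This has a pole at the chosen point, a contradiction.

\subsection{Uniqueness of the structure}

We regard (\ref{force}) as an $\Fn$-linear function of $(q,A,S,\tilde S)$ on the module $\Fn\oplus\Fn\oplus V_k\oplus V_{\tilde k}$. Suppose that $f$ vanishes on a nonzero solution along an arc. The linear forms generated by the components of $f$ under repeated differentiation all annihilate that solution. They cannot span the dual module, because the determinant of a basis does not vanish identically on the arc. Their common kernel, the unobservable subspace of control theory \cite{HK}, is thus a nonzero submodule on which $f=0$. Let $W$ be a simple submodule of it.

Suppose first that $k\neq0$ and that $W$ has a nonzero projection on $V_k$. Both modules being simple, this projection is an isomorphism, and the projections on the one-dimensional summands vanish. So $W$ consists of the elements $(0,0,S,TS)$, for some morphism $T:V_k\to V_{\tilde k}$ which is either zero or invertible. Its transpose $T^*$ is also a morphism, and Schur's lemma gives $T^*T=TT^*=\kappa$, with $\kappa$ a constant scalar.

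By (\ref{energy}), and since $f=0$ on $W$, the map
\beq
S\mapsto S\cdot(v_0+kv_1)-TS\cdot(v_0+\tilde kv_1)
\eeq
is a morphism from $V_k$ to $\Fn$. It must be zero, so $v_0+kv_1=T^*(v_0+\tilde kv_1)$. Squaring gives
\beq
\fl\qquad
(k^2-\kappa\tilde k^2)\,v_1\cdot v_1+2(k-\kappa\tilde k)\,v_0\cdot v_1+(1-\kappa)\,v_0\cdot v_0=0\,.
\eeq
By (\ref{vv}), the order $u^0$ gives $k^2=\kappa\tilde k^2$, and the order $u^3$ then gives $k=\kappa\tilde k$. Hence $k^2=k\tilde k$, which contradicts $k\neq0$ and $k\neq\tilde k$. The same argument applies with the two bodies exchanged.

So $W$ involves only $q$, $A$ and, if one of the gyromagnetic ratios is zero, a vector $\sigma\in V_0$. Take an integral curve of $D$ that crosses $u=0$ at a point with $x\neq\pm1,\infty$. Along it $W$ has a nonzero local solution, for which $q$ and $A$ are constant, $\sigma$ is parallel transported and
\beq
qE+Aw+H\sigma=0\,.
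\eeq
The vector $\sigma$ is holomorphic at $u=0$. By (\ref{infty}), the orders $u^0$ and $u^2$ give $q=0$ and $A=0$. Thus $H\sigma=0$. But $\det H$ is a nonzero element of $\Fn$, by (\ref{det}) below, so $\sigma=0$. This contradiction shows that on a generic orbit (\ref{force}) has only the trivial solution.

\subsection{Equatorial orbits}

Equatorial orbits are not generic in the above sense, and we treat them separately. Assume that the orbit is not circular and that $L\neq a\En$. We build the triad (\ref{triad}) from Carter's tetrad, with $s=(L-a\En)/r$. By reflection symmetry, the components of $f$ in the orbital plane involve only the constants $q$, $A$, $\sigma_3$ and $\mu_3$.

Continue the orbit to $r=\infty$. There $E_2=-b\dot r+O(u)$, with $\dot r^2=\En^2-1+2Mu+O(u^2)$, while the other forces are $O(u^2)$. Hence $q=0$. Using the appendix, $f_1=0$ then reads
\beq
\fl\qquad
\frac{3Msc}{r^3}\sigma_3+\frac{Mb}{r^3}\left[2c\left(r-\frac{a^2}r\right)+\frac{asJ}{cr^2}\right]\mu_3
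+A\frac{(J-r^2\dot r)^2}{cr^2\Delta^2}=0\,.
\eeq
The function $r^4\dot r^2$ has a simple zero at $r=0$, so a small loop around that point reverses $\dot r$ and leaves $c$ unchanged. The part odd in $\dot r$ must therefore vanish, which gives $A=0$. The two remaining terms are of orders $u^4$ and $u^2$ at infinity, so $\sigma_3=\mu_3=0$.

\section{Distinguishable and indistinguishable situations}

The preceding sections prove the following statements, at first order in the structure. The arc may be arbitrarily short, and the spin directions and gyromagnetic ratios are arbitrary.

\begin{enumerate}
\item In the Schwarzschild spacetime, two bodies that are indistinguishable on an arc of an orbit which is neither radial nor circular equatorial have the same charge, spin vector, magnetic moment and coupling to radiation.
\item The same holds in the Kerr spacetime, for every $0<|a|\le M$, on every generic orbit in the sense of Section 4.1, and hence on almost every orbit.
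\item On a non-circular equatorial Kerr orbit with $L\neq a\En$, indistinguishable bodies have the same charge, the same coupling to radiation, and the same components of spin and magnetic moment normal to the plane.
\end{enumerate}

Taking the second body to have no structure, we see that on the orbits in (i) and (ii) no body with nonzero structure moves geodesically to first order. On equatorial orbits our proofs treat $\sigma_3$ and $\mu_3$ as independent constants, so they also cover the aligned dipole without spin considered in \cite{BFG}.

Both exclusions in (i) are necessary. On a radial orbit $H=0$, so that a spin with $k=0$ has no effect \cite{CNZ}. The same happens on the equatorial Kerr orbits with $L=a\En$. On a circular equatorial Schwarzschild orbit, with $A=0$ and aligned spins, (\ref{force}) reduces to the single condition
\beq
\label{old}
Nsb\,q+\frac{3Msc}{r^3}\,\sigma_3+\frac{2Mcb}{r^2}\,\mu_3=0\,.
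\eeq
Setting $\sigma_3$, $q$ and $\mu_3$ to zero in turn gives the first three equivalences listed in \cite{BFG}. The case $q=0$ also gives their spinning magnetized body in geodesic motion.

On these circular orbits a tilt of the spin can be hidden as well. For a single body, the components of $S$ in the orbital plane contribute only the force
\beq
f_3=c\,S_1\left[\frac{3Ms}{r^3}+\frac{M}{r^2}\,kb-N^2s\,(kb)^2\right].
\eeq
The bracket has two real roots $kb$, of opposite signs. At each radius there are thus two gyromagnetic ratios for which a precessing spin of any tilt exerts no force out of the plane. If the charge is chosen to satisfy (\ref{old}), such a body follows the geodesic.

Finally, the assumption that the background is known cannot simply be dropped. By (\ref{f1}), an aligned dipole on any equatorial Schwarzschild orbit feels the force $2Mb\mu_3\,c\,e_1/r^2$. This has exactly the form of the Coulomb force that a weakly charged hole would exert on a charged body.

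\section{Concluding remarks}

We have determined when the orbit of a test body around a magnetized, radiating black hole identifies its structure. In the Schwarzschild spacetime the ambiguities of \cite{BFG} are confined to circular equatorial orbits, and the only other ambiguous orbits are radial. Any eccentricity or inclination removes them. In the Kerr spacetime the structure is determined by almost every orbit, however fast the hole rotates.

These are uniqueness statements at first order, for exact data in a known background. We have not estimated the accuracy that an observation would need, which must become more demanding as the orbit approaches an exceptional one. In the Kerr case we have not classified the remaining orbits of measure zero, which include the spherical ones, nor the recovery of a tilted spin from an equatorial orbit.

\appendix

\section{Components of the fields and of the forces}

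In the Schwarzschild spacetime the static observer measures no electric field and the magnetic field $b_re_{\hat r}+N(b_\phi e_{\hat\phi}+b_3e_3)$ \cite{Wald}. The rest frame is reached by a radial boost, with $\gamma_r=\En/(Nc)$ and $\gamma_r\nu^{\hat r}=\dot r/(Nc)$, followed by a boost along $e_{\hat\phi}$ with Lorentz factor $c$. After the first boost the magnetic and electric fields are $(b_r,\En b_\phi/c,\En b_3/c)$ and $(\dot r/c)(0,-b_3,b_\phi)$. The second boost gives (\ref{EB}), since $\dot Y=\dot rb_\phi-sb_r$. In particular $E\cdot B=0$, so that $(\rho\times B)\times E=(\rho\cdot E)B$.

The curvature acts on a bivector $G$ as
\beq
\label{curv}
\frac12R_{\alpha\beta\gamma\delta}G^{\gamma\delta}=\frac M{r^3}\,(3G^\parallel-G)_{\alpha\beta}\,,
\eeq
where $G^\parallel$ consists of the $\hat t\hat r$ and $\hat\theta\hat\phi$ components of $G$. Applied to the spin tensor this gives $H\sigma=h(\sigma_3e_1+\sigma_1e_3)$.

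Killing's identity gives $\mu^\alpha\nabla_\alpha F_{\beta\gamma}=R_{\beta\gamma\delta\alpha}\xi^\delta\mu^\alpha$, where $\xi=r(b_3e_{\hat\phi}-b_\phi e_3)$. For $G=\xi\wedge\mu$ we have $G^\parallel=r(b_3\mu_3+cb_\phi\mu_2)\,e_{\hat\phi}\wedge e_3$. The magnetic parts of $e_{\hat\phi}\wedge e_3$ and of $G$ are $ce_1$ and $r(cb_3e_2-b_\phi e_3)\times\mu$. Therefore
\beq
\fl\qquad
(\mu\cdot\nabla)B=\frac M{r^2}\left(2cb_3\mu_3+(2+3s^2)b_\phi\mu_2,\ b_\phi\mu_1,\ cb_3\mu_1\right),
\eeq
and (\ref{f1})--(\ref{f3}) follow.

In the Kerr spacetime Carter's tetrad is
\begin{eqnarray}
e_{\hat t}=\frac{(r^2+a^2)\partial_t+a\partial_\phi}{\sqrt{\Delta\Sigma}}\,,&\qquad&
e_{\hat r}=\sqrt{\frac\Delta\Sigma}\,\partial_r\,,\nonumber\\
e_{\hat\theta}=\frac{\partial_\theta}{\sqrt\Sigma}\,,&\qquad&
e_{\hat\phi}=\frac{\partial_\phi+a\sin^2\theta\,\partial_t}{\sqrt\Sigma\,\sin\theta}\,.
\end{eqnarray}
It differs from the flat spherical tetrad by terms that are holomorphic in $u$ and of relative order $u$. Its connection coefficients are thus $O(u^2)$ along $e_{\hat t}$ and $e_{\hat r}$, and $O(u)$ along the angular directions. The angular components of $U$ are $O(u)$, with
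\beq
U^{\hat\phi}\sin\theta=(L-a\En\sin^2\theta)/\sqrt\Sigma\,.
\eeq
Hence $\Sigma\nabla_U$ is regular at $u=0$. The boost to the rest frame is also regular there, because $1+\En\neq0$, and it is radial at $u=0$. Up to $O(u)$, $F$ is the purely magnetic field $b(xe_{\hat r}-\sin\theta\,e_{\hat\theta})$, and the curvature is $O(u^3)$. This gives (\ref{infty}).

The two-form $\nabla\eta$ is the Kerr-Newman field of charge $-M$. In Carter's tetrad its electric and magnetic parts are radial, and equal $-M(r^2-a^2x^2)/\Sigma^2$ and $-2Marx/\Sigma^2$. Hence all components of $v_0$ are $O(u^3)$, and up to $O(u^4)$
\beq
v_0^{\hat r}=-2Ma\En x\,u^3\,,\qquad v_0^{\hat\theta}=Mu^2U^{\hat\phi}\,.
\eeq
Together with $F[\eta]=b(xe_{\hat r}-\sin\theta\,e_{\hat\theta})+O(u)$, this gives (\ref{vv}).

Since the metric is of type D, for any real observer $H$ is, up to sign, the imaginary part of $\psi\,(1-3\zeta\otimes\zeta)$. Here $\psi=M/(r-{\rm i}ax)^3$ and $\zeta$ is a complex unit vector. In a suitable real triad $\zeta=(\cosh\alpha,0,{\rm i}\sinh\alpha)$, so that
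\beq
\label{det}
\fl\quad
|\det H|=|{\rm Im}\,\psi|\left[({\rm Im}\,\psi)^2(3\cosh^2\alpha-1)(1+3\sinh^2\alpha)+\frac94({\rm Re}\,\psi)^2\sinh^22\alpha\right].
\eeq
This is positive wherever $ax(3r^2-a^2x^2)\neq0$.

On the equatorial plane of the Kerr spacetime $\psi$ is real and (\ref{curv}) holds in Carter's tetrad. There $\xi^{\hat t}=ab\sqrt\Delta/r$, $\xi^{\hat\phi}=b(r-a^2/r)$ and $\gamma_r=J/(cr\sqrt\Delta)$. The component along $e_1$ of the force on an aligned dipole is then $M\mu_3(2c\,\xi^{\hat\phi}+s\gamma_r\xi^{\hat t})/r^3$, as used in Section 4.5.

\end{document}
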